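\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\setcitestyle{authoryear,open={(},close={)}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\Reach}{\operatorname{Reach}}

\title{Linear Envy-Free Subsidies for Monotone Valuations\\ via Like-Minded Agents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A subsidy can remove the envy that indivisible goods create. When no good has marginal value above one dollar, one dollar per agent is enough for additive valuations. For general monotone valuations the best known guarantee is $O(\log n)$ dollars for each of the $n$ agents, and it is open whether a total of $O(n)$ suffices. We prove linear bounds for populations with repeated or similar valuations, with no assumption on the form of the valuations or on the number of goods. If there are at most $\sqrt n$ distinct valuations, three dollars per agent suffice, and the allocation can be found in polynomial time. In general, if the distinct valuations are held by $n_1\ge n_2\ge\cdots$ agents, the total subsidy is at most $26n+9\sum_a n_a\ln^+(a/n_1)$. This remains linear when $n/\ln n$ further agents have arbitrary valuations. A constant subsidy per agent also suffices whenever a constant fraction of the agents have valuations within a constant of one another, whatever the other agents want. The case of $n$ unrelated valuations remains open.
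\end{abstract}

\smallskip
\noindent\textbf{Keywords:} fair division; envy-freeness; subsidies; monotone valuations; agent types

\section{Introduction}\label{sec:introduction}

An allocation is envy-free if nobody would rather have someone else's share. With indivisible goods this can be impossible: two agents and one good already suffice for a counterexample. A designer with an outside budget can repair the failure by attaching payments to the bundles. The natural measure of this repair is its cost, in units where adding a good to a bundle raises its value by at most one dollar.

For additive valuations the answer is one dollar per agent \citep{brustle2020}. Many allocation problems are not additive, because goods can be substitutes or complements. For arbitrary monotone valuations, the total subsidy known to suffice has fallen from $O(n^2)$ \citep{brustle2020} to $O(n\log n)$ \citep{logsub2026}, while the best lower bound is still $n-1$. Whether the true order is linear is the main open question on subsidies for general valuations.

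We do not settle this question in full. We answer it positively for populations in which valuations repeat, or in which a sizable group nearly agrees. Say that two agents have the same \emph{type} if they have the same valuation. Our results allow the number of types to grow polynomially with $n$, and they place no restriction on what each type wants.

Our first result is a bound for each agent. If there are $\tau$ types and the largest has $n_1$ members, then $1+2\lceil(\tau-1)/n_1\rceil$ dollars per agent suffice. In particular, three dollars each are enough whenever $\tau\le\sqrt n$. No guarantee below one dollar is possible, however few types there are. The largest type may be replaced by any group whose valuations are close, so a constant fraction of like-minded agents yields a constant subsidy for everyone.

Our second result is a bound on the total that holds for every population:
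\[
26n+9\sum_{a=1}^{\tau} n_a\ln^+\frac{a}{n_1},
\qquad \ln^+x:=\max\{\ln x,0\},
\]
where $n_1\ge\dots\ge n_\tau$ are the sizes of the types. An agent contributes more than a constant only if the rank of her type exceeds the size of the largest type by a large factor. The bound is always $O(n\log n)$, and it is $o(n\log n)$ whenever $\tau\le n^{1/2+o(1)}$. It is linear if all but $n/\ln n$ agents belong to $\sqrt n$ types.

Both proofs keep a partial allocation exactly envy-free and extend it in two ways. In a \emph{trade}, an unallocated good is added to a bundle, part of that bundle's payment is withdrawn, and the resulting package goes to the agent who is most eager for it. Trades along a cycle can be free, but a cycle may need one good for each type on it, so the last few goods are expensive to place. These goods are handled by \emph{absorption}: one is added to the bundle of each member of a like-minded group. The envy created by many simultaneous additions would normally accumulate along paths of envy. Here it does not, because any path that meets the group twice can be shortened. Between the two regimes we use trades with fewer goods and pay for them, and a lemma on rainbow cycles shows that this can be done at a harmonic cost.

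Section~\ref{sec:model} presents the model and the lemmas on trades and absorption. Section~\ref{sec:low} gives lower bounds and Section~\ref{sec:upper} proves the two theorems. Section~\ref{sec:applications} applies them to large populations, and Section~\ref{sec:conclude} lists what remains open. The rainbow lemma is proved in the Appendix.

\subsection*{Related Literature}

\citet{halpern2019} introduced the subsidy problem. They showed that a complete allocation can be made envy-free by payments exactly when no reassignment of its bundles raises welfare, and that the least payments are the weights of heaviest paths in the envy graph. We use this construction in Lemma~\ref{lem:absorb}. One dollar per agent is known to suffice for additive goods \citep{brustle2020}, for additive goods and chores \citep{lu2026}, and for valuations with marginals in $\{0,1\}$ \citep{barman2022}.

For monotone valuations, \citet{brustle2020} proved a total of $2(n-1)^2$, and \citet{kawase2024} improved the constant. \citet{dupre2025} obtained $O(n^{3/2}\sqrt{\log n})$ for prime-power $n$ from a discrepancy bound for non-additive functions, and \citet{dupre2026} obtained this order for every $n$. The closest result to ours is the guarantee of $O(\log n)$ per agent in polynomial time \citep{logsub2026}. When all valuations are distinct and unrelated, our second theorem matches its total and does not improve on it. When $\tau\le\sqrt n$, our first theorem replaces the logarithm by three. The discrepancy method also benefits from few types, but its bound is of order $\sqrt{\tau\log(\tau n)}$.

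Several of our tools have antecedents in fair division without money. Rotating bundles along a cycle goes back to \citet{lipton2004}. Extending a fair partial allocation until few goods remain is the approach of \citet{chaudhury2021charity} to envy-freeness up to any good, and \citet{chaudhury2021rainbow} connected the number of remaining goods to rainbow cycles. Our Lemma~\ref{lem:rainbow} is a colored relative of the theorem of \citet{chvatal1983} that large out-degrees force short directed cycles. We prove it directly.

\section{Model and Preliminaries}\label{sec:model}

There are a set $N$ of $n$ agents and a finite set $M$ of goods. Agent $i$ has a valuation $v_i:2^M\to\mathbb R$ with $v_i(\varnothing)=0$ and
\[
0\le v_i(S\cup\{g\})-v_i(S)\le 1\qquad\text{for all } S\subseteq M,\ g\in M.
\]
We write $S+g$ for $S\cup\{g\}$. The types are numbered $1,\dots,\tau$ so that their sizes satisfy $n_1\ge\dots\ge n_\tau$, and $v_a$ also denotes the valuation of type $a$.

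\paragraph{Outcomes.}
A \emph{package} is a pair $(S,x)$ of a bundle and a payment $x\ge0$. It is worth $v_i(S)+x$ to agent $i$. An \emph{outcome} $(A,p)$ gives each agent $i$ a package $(A_i,p_i)$, with the bundles pairwise disjoint. It is \emph{complete} if the bundles cover $M$.

\begin{definition}
An outcome $(A,p)$ is \emph{envy-free} if $v_i(A_i)+p_i\ge v_i(A_j)+p_j$ for all $i,j\in N$. Its \emph{total subsidy} is $\sum_i p_i$.
\end{definition}

\begin{definition}
Let $D\ge0$. A nonempty set $K\subseteq N$ is \emph{$D$-similar} if
\[
v_i(S)+v_{i'}(T)\le v_i(T)+v_{i'}(S)+D\qquad\text{for all } i,i'\in K \text{ and } S,T\subseteq M.
\]
\end{definition}

Every type is $0$-similar. A group whose valuations differ pairwise by at most $\varepsilon$ on every bundle is $2\varepsilon$-similar.

\paragraph{Slack.}
Fix an envy-free outcome. Agents of the same type $c$ have the same utility, which we call $u_c$. For types $c\ne b$, the \emph{slack} of $c$ toward $b$ is
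\[
s(c,b):=\min\{u_c-v_c(A_j)-p_j : j\text{ has type } b\}\ \ge 0 .
\]
Let $d(c,b)$ be the length of a shortest directed path from $c$ to $b$ when arcs have these lengths, with $d(c,c)=0$. A type is \emph{funded} if one of its members is paid at least one dollar. For each funded type $a$, fix such a member $j_a$.

\begin{definition}
An envy-free outcome is \emph{normal} if for every type $b$ there is a funded type $\rho(b)$ with $d(\rho(b),b)=0$.
\end{definition}

\subsection{Supplementary Lemmas}\label{sec:lemmas}

We need three operations on envy-free outcomes. The first raises small payments, the second allocates goods by trading, and the third allocates goods inside a similar group.

\begin{lemma}\label{lem:normal}
For every envy-free outcome $(A,p)$ there is a normal outcome $(A,p')$ with $p_i\le p'_i\le\max\{p_i,1\}$ for all $i$.
\end{lemma}

\begin{proof}
Among the envy-free payment vectors for $A$ that satisfy these bounds, choose $p'$ with maximum sum. Let $X$ be the set of types $b$ for which no funded type $a$ has $d(a,b)=0$ under $p'$. Every member of a type in $X$ is paid less than one dollar, and $s(c,b)>0$ whenever $c\notin X$ and $b\in X$. If $X$ were nonempty, raising the payments of all these agents by the same small amount would preserve envy-freeness and the bounds. This contradicts the choice of $p'$.
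\end{proof}

Let $a$ be a funded type and $g$ an unallocated good. For each type $c$, define
\[
e_{a,g}(c):=v_c(A_{j_a}+g)+p_{j_a}-u_c,
\qquad
E_{a,g}(c):=\max_{b}\bigl(e_{a,g}(b)-d(c,b)\bigr).
\]
The first quantity is the envy that $c$ would feel if $g$ were added to the bundle of $j_a$. The second includes the envy that would reach $c$ as other types are compensated. Envy-freeness, the bounds on marginal values, and the triangle inequality give
\begin{equation}\label{eq:E}
e_{a,g}(c)\le E_{a,g}(c)\le 1,\qquad E_{a,g}(a)\ge0,\qquad E_{a,g}(c)\ge E_{a,g}(b)-d(c,b).
\end{equation}
In a normal outcome, it follows that
\begin{equation}\label{eq:rho}
E_{a,g}(\rho(b))\ge E_{a,g}(b)\qquad\text{for every type } b.
\end{equation}

\begin{lemma}[Trading Lemma]\label{lem:trade}
Let $(A,p)$ be envy-free, let $J$ be a nonempty set of funded types, and let $(g_a)_{a\in J}$ be distinct unallocated goods. For $a\in J$, put
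\[
\theta_a:=\max_{c\in J}E_{a,g_a}(c),\qquad R_a:=\{c: E_{a,g_a}(c)>\theta_a\}.
\]
There are a nonempty $J'\subseteq J$ and an envy-free outcome with the following properties. Its bundles are those of $A$, possibly reassigned, with $g_a$ added to $A_{j_a}$ for each $a\in J'$. The payment attached to a bundle rises by at most one, and it rises only if the former owner's type lies in $\bigcup_{a\in J'}R_a$.
\end{lemma}

\begin{proof}
Write $e_a$ and $E_a$ for $e_{a,g_a}$ and $E_{a,g_a}$. By \eqref{eq:E}, $0\le\theta_a\le1$.

Form a directed multigraph on the types. For $c\ne b$, it has a \emph{plain} arc from $c$ to $b$ of length $s(c,b)$. This arc designates an agent of type $b$ who attains the minimum in the definition of $s(c,b)$. For each $a\in J$ and each type $c$, including $c=a$, it also has an \emph{offer} arc from $c$ to $a$ of length $\theta_a-e_a(c)$. This arc designates $j_a$.

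By the definition of $\theta_a$, each $a\in J$ is reached from some type in $J$ by a walk of length zero that consists of plain arcs followed by one offer arc. Tracing these walks backward gives a closed walk of length zero that contains an offer arc. Decompose it into simple cycles, counting loops as cycles. A cycle of plain arcs has nonnegative length. Hence some simple cycle $C$ contains an offer arc and has length at most zero. Let $J'$ be the set of heads of the offer arcs of $C$, and put
\[
\Delta_c:=\max\Bigl\{0,\ \max_{a\in J'}\bigl(E_a(c)-\theta_a\bigr)\Bigr\}.
\]
Then $0\le\Delta_c\le1$, and $\Delta_c=0$ unless $c\in\bigcup_{a\in J'}R_a$. In particular, $\Delta_c=0$ for $c\in J$. Also, \eqref{eq:E} gives $\Delta_c\ge\Delta_b-s(c,b)$ for $c\neq b$.

Consider the following packages: $(A_j,\,p_j+\Delta_b)$ for each agent $j$, where $b$ is the type of $j$, and $(A_{j_a}+g_a,\,p_{j_a}-\theta_a)$ for each $a\in J'$. All payments are nonnegative because $p_{j_a}\ge1\ge\theta_a$. No type $c$ values any of these packages above $u_c+\Delta_c$. Indeed, a package of the first kind is worth exactly $u_c+\Delta_c$ if $b=c$, and at most $u_c-s(c,b)+\Delta_b$ otherwise. A package of the second kind is worth $u_c+e_a(c)-\theta_a$.

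Associate with each arc of $C$ the package of its designated agent, of the first kind for a plain arc and of the second kind for an offer arc. If the arc goes from $c$ to $b$ and has length $\lambda$, its package is worth $u_c+\Delta_b-\lambda$ to type $c$. Thus $\lambda+\Delta_c-\Delta_b\ge0$. These quantities sum to the length of $C$, which is at most zero, so all of them vanish. The package of each arc of $C$ is therefore worth exactly $u_c+\Delta_c$ to the type $c$ at its tail.

For each type $b$ on $C$, let the agent designated by the arc entering $b$ give up her bundle and take the package of the arc leaving $b$. Every other agent takes her own package of the first kind. Each bundle is assigned once, and every agent of type $c$ has utility $u_c+\Delta_c$. The outcome is envy-free and has the stated properties.
\end{proof}

\begin{lemma}[Absorption Lemma]\label{lem:absorb}
Let $(A,p)$ be envy-free and let $K$ be $D$-similar. Obtain bundles $B_1,\dots,B_n$ by adding at most one unallocated good to $A_j$ for each $j\in K$, using distinct goods. Then the bundles $B_j$ can be assigned to the agents in an envy-free way, with the payment attached to $B_j$ lying between $p_j$ and $p_j+2+D$.
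\end{lemma}

\begin{proof}
Put $w_{ij}:=v_i(B_j)+p_j-v_i(A_i)-p_i$. Then
\begin{equation}\label{eq:w}
w_{ii}\ge0,\qquad w_{ij}\le1\ \text{ if } j\in K,\qquad w_{ij}\le0\ \text{ if } j\notin K.
\end{equation}
The \emph{weight} of a map $\sigma:N\to N$ is $\sum_i w_{i\sigma(i)}$. Let $\sigma$ be a permutation of maximum weight $W$, and give $B_{\sigma(i)}$ to agent $i$.

Draw an arc from $j$ to $l$ of weight $w_{il}-w_{ij}$, where $\sigma(i)=j$. No cycle has positive weight, by the choice of $\sigma$. Let $\delta_j\ge0$ be the maximum weight of a simple path starting at $j$, where the trivial path is allowed. Then $\delta_j\ge w_{il}-w_{ij}+\delta_l$ for all $l$. Attaching $p_j+\delta_j$ to $B_j$ therefore makes the outcome envy-free. It remains to show that $\delta_j\le2+D$.

Suppose that $\delta_j$ is attained by a path from $j$ to some $l\ne j$. Moving each owner on this path to the next bundle gives a map $\sigma'$ of weight $W+\delta_j$. Under $\sigma'$, the index $j$ has no preimage, $l$ has two, and every other index has one. Iterate $\sigma'$ starting from $j$. The first index to be repeated has two preimages, so it is $l$. We obtain distinct indices
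\[
j=i_0,\ i_1,\ \dots,\ i_q=l,\qquad \sigma'(i_t)=i_{t+1},
\]
and $\sigma'$ permutes the indices outside $P:=\{i_0,\dots,i_{q-1}\}$.

If $P$ contains two or more members of $K$, let $i_\alpha$ and $i_\beta$ be the first and the last, and exchange their images. Since $K$ is $D$-similar, the weight falls by at most $D$. The indices $i_{\alpha+1},\dots,i_\beta$ now form a cycle, and we delete them from the sequence and from $P$.

In either case we have a map of weight at least $W+\delta_j-D$ that moves along a sequence from $j$ to $l$ and permutes the indices outside $P$, where now $|P\cap K|\le1$. The images of $P$ are distinct and lie in $P\cup\{l\}$, so at most two of them belong to $K$. By \eqref{eq:w}, the agents in $P$ contribute at most $2$ to the weight. The other agents contribute at most $W$, because their permutation extends to $N$ by the identity on $P$, and $w_{ii}\ge0$. Hence $W+\delta_j-D\le W+2$.
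\end{proof}

\section{Lower Bounds}\label{sec:low}

Repetition of valuations does not bring the required subsidy below linear. The standard one-good example works for every profile of type sizes.

\begin{example}\label{ex:one}
Fix $n_1,\dots,n_\tau$ and $0<\varepsilon<1$. There is a single good, and the types value it at distinct numbers in $[1-\varepsilon,1]$. In a complete envy-free outcome, each of the $n-1$ agents without the good must be paid at least $1-\varepsilon$.
\end{example}

The linear bounds below are thus optimal up to their constants. The constant in the Absorption Lemma cannot be lowered.

\begin{example}\label{ex:two}
There are three agents with additive valuations, and agents $1$ and $2$ have the same type. Each of $A_1,A_2,A_3$ consists of three goods, and two more goods $g,h$ are unallocated. Agents $1$ and $2$ value the goods of $A_1\cup A_2\cup\{g\}$ at one each and the others at zero. Agent $3$ values the goods of $A_2\cup A_3\cup\{h\}$ at one each and the others at zero. The outcome with zero payments is envy-free.

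Now add $g$ to $A_1$ and $h$ to $A_2$. Every welfare-maximizing assignment leaves $A_3$ with agent $3$. Agents $1$ and $2$ force the payment on $A_2+h$ to be at least one dollar, and agent $3$ then needs at least two.
\end{example}

\section{Upper Bounds}\label{sec:upper}

\subsection{The Subsidy of Each Agent}\label{sec:each}

When there is an unallocated good for every type, a trade costs nothing. This leaves fewer than $\tau$ goods to be absorbed.

\begin{theorem}\label{thm:each}
Suppose that there are $\tau$ types and that some set of $k$ agents is $D$-similar. Then there is a complete envy-free outcome in which every payment is at most
\[
1+(2+D)\left\lceil\frac{\tau-1}{k}\right\rceil .
\]
In particular, three dollars per agent suffice if $n_1\ge\tau-1$, and hence whenever $\tau\le\sqrt n$.
\end{theorem}

\begin{proof}
Start with empty bundles and zero payments. We maintain an envy-free outcome with all payments in $[0,1]$.

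Suppose that at least $\tau$ goods are unallocated. Make the outcome normal by Lemma~\ref{lem:normal}, which keeps the payments in $[0,1]$. Let $J$ be the set of all funded types, choose distinct unallocated goods $(g_a)_{a\in J}$, and apply the Trading Lemma. For every type $b$ we have $\rho(b)\in J$, so \eqref{eq:rho} gives $E_{a,g_a}(b)\le\theta_a$. Every set $R_a$ is therefore empty. At least one more good is allocated and no payment rises.

Repeating this step leaves at most $\tau-1$ goods unallocated. We place them by $\lceil(\tau-1)/k\rceil$ applications of the Absorption Lemma, each to the bundles currently held by the similar group. Each application raises the largest payment by at most $2+D$.

For the last statement, take the largest type as the similar group, with $D=0$. If $\tau\le\sqrt n$, then $n_1\ge n/\tau\ge\tau$.
\end{proof}

\begin{remark}
Given the types and the similar group, this outcome can be found with polynomially many value queries and arithmetic operations. The vector in Lemma~\ref{lem:normal} is the greatest solution of a system of difference constraints, and so is found by a shortest-path computation. The Trading Lemma needs shortest paths and a cycle decomposition, and it is used at most $|M|$ times. The Absorption Lemma needs a maximum-weight assignment and heaviest paths in a graph without positive cycles.
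\end{remark}

\subsection{The Total Subsidy}\label{sec:total}

The bound of Theorem~\ref{thm:each} grows linearly in $\tau/k$. We now show that the average subsidy grows only logarithmically, and that rare types count only in proportion to their membership.

\begin{theorem}\label{thm:total}
Suppose that the types have sizes $n_1\ge\dots\ge n_\tau$ and that some set of $k$ agents is $D$-similar. Then there is a complete envy-free outcome with total subsidy at most
\[
(26+8D)\,n+9\sum_{a=1}^{\tau}n_a\ln^+\frac ak .
\]
One may always take $k=n_1$ and $D=0$.
\end{theorem}

With fewer unallocated goods than types, we can no longer put every funded type in $J$. We need a small set $J$ for which all the sets $R_a$ contain few agents. The sets $R_a$ depend on the goods offered, and these goods must be distinct. The following lemma, proved in the Appendix, meets both requirements.

\begin{lemma}\label{lem:rainbow}
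Let $V$ be a nonempty finite set, let $\mathcal G$ be a finite set of colors, and let $b$ and $t$ be positive integers. For each $x\in V$ and $g\in\mathcal G$, let $N_g(x)\subseteq V$ have exactly $b$ elements. If $|\mathcal G|\ge2t$ and $t(b+1)>2|V|$, then there are $q\ge1$, vertices $x_1,\dots,x_q,x_{q+1}=x_1$, and distinct colors $g_1,\dots,g_q$ such that $x_{i+1}\in N_{g_i}(x_i)$ for $1\le i\le q$.
\end{lemma}

We measure the cost of a step by the potential
\[
\Phi(p):=\sum_{i\in N}\max\{p_i,1\},
\]
which Lemma~\ref{lem:normal} leaves unchanged. For a positive integer $r$, let
\[
W_r:=\sum_{a>r/8}n_a
\]
be the number of agents outside the $\lfloor r/8\rfloor$ largest types.

\begin{lemma}\label{lem:step}
Suppose that an envy-free outcome leaves $r\ge9$ goods unallocated. Then, for some $\ell\ge1$, there is an envy-free outcome that leaves $r-\ell$ goods unallocated and whose potential is larger by at most $9\ell\,W_r/r$.
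\end{lemma}

\begin{proof}
By Lemma~\ref{lem:normal}, we may assume that the outcome is normal. Put
\[
t:=\lfloor r/2\rfloor,\qquad b:=\lfloor 4W_r/t\rfloor+1 .
\]
Call a type $a$ \emph{heavy} if $a\le r/8$, and \emph{light} otherwise. Type $1$ is heavy, and there are at most $\lfloor r/8\rfloor\le t/4$ heavy types. Let $V$ contain $b$ vertices for each heavy type and $n_a$ vertices for each light type $a$. Write $c(x)$ for the type of a vertex $x$. Then
\[
b\le|V|\le W_r+\frac{bt}{4}<\frac{bt}{2}.
\]

Use the $r$ unallocated goods as colors. For $x\in V$ and a color $g$, let $N_g(x)$ consist of $b$ vertices $y$ with the largest values of $E_{\rho(c(x)),g}(c(y))$, breaking ties arbitrarily. Lemma~\ref{lem:rainbow} gives a closed walk $x_1,\dots,x_{q+1}=x_1$ with distinct colors $g_1,\dots,g_q$. Let
\[
J:=\{\rho(c(x_i)):1\le i\le q\}.
\]
For each $a\in J$, choose one index $i$ with $\rho(c(x_i))=a$ and offer the corresponding good, which we denote by $g_a$. These goods are distinct.

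Fix $a\in J$ and its index $i$. Since $\rho(c(x_{i+1}))\in J$, inequality \eqref{eq:rho} gives
\[
\theta_a\ge E_{a,g_a}\bigl(\rho(c(x_{i+1}))\bigr)\ge E_{a,g_a}\bigl(c(x_{i+1})\bigr).
\]
A vertex whose type lies in $R_a$ thus has a strictly larger value than $x_{i+1}$. As $x_{i+1}\in N_{g_a}(x_i)$, every such vertex belongs to $N_{g_a}(x_i)\setminus\{x_{i+1}\}$, so there are at most $b-1$ of them. Consequently $R_a$ contains no heavy type, and its types have at most $b-1$ members in total.

The Trading Lemma allocates $\ell=|J'|\ge1$ goods. It raises at most $\ell(b-1)$ payments, each by at most one. Since $r\ge9$, we have $t\ge(r-1)/2\ge4r/9$, and so $b-1\le4W_r/t\le9W_r/r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:total}]
Start with empty bundles and zero payments, so that $\Phi=n$. Apply Lemma~\ref{lem:step} as long as more than $8k$ goods are unallocated. To add up the costs, define
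\[
\varphi(r):=
\begin{cases}
9n/(8k), & 1\le r\le 8k,\\
9W_r/r, & r>8k.
\end{cases}
\]
This function is nonincreasing, because $W_r$ is nonincreasing and at most $n$. A step from $r$ to $r-\ell$ unallocated goods therefore raises $\Phi$ by at most $\varphi(r)+\varphi(r-1)+\dots+\varphi(r-\ell+1)$. The total increase is at most
\[
\sum_{r\ge1}\varphi(r)
=9n+9\sum_{a=1}^{\tau}n_a\sum_{8k<r<8a}\frac1r
\le 9n+9\sum_{a=1}^{\tau}n_a\ln^+\frac ak .
\]
The total subsidy never exceeds $\Phi$. When the process stops, at most $8k$ goods remain. Eight applications of the Absorption Lemma allocate them and add at most $8(2+D)n$ to the subsidy. Summing the three contributions gives
\[
n+\Bigl(9n+9\sum_a n_a\ln^+\frac ak\Bigr)+(16+8D)n,
\]
as claimed.
\end{proof}

\section{Applications to Large Populations}\label{sec:applications}

We first state the dependence on the number of types alone.

\begin{corollary}\label{cor:types}
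With $\tau$ types, a total subsidy of $26n+9n\ln^+(\tau^2/n)$ suffices. If each of the $\tau$ types has exactly $q$ members, the average subsidy can be kept below $26+9\ln^+(\tau/q)$, and three dollars per agent suffice when $q\ge\tau-1$.
\end{corollary}

\begin{proof}
Apply Theorems~\ref{thm:each} and~\ref{thm:total} with $k=n_1\ge n/\tau$ and $D=0$, and use $a\le\tau$.
\end{proof}

A few agents with valuations of their own can make $\tau$ large. They do not spoil the linear bound.

\begin{corollary}\label{cor:outliers}
Let $n\ge8$, and suppose that all but at most $n/\ln n$ agents belong to at most $\sqrt n$ types. Then a total subsidy of $42n$ suffices.
\end{corollary}

\begin{proof}
The $\lfloor\sqrt n\rfloor$ largest types contain all but at most $n/\ln n\le n/2$ agents, so $n_1\ge\sqrt n/2$. In Theorem~\ref{thm:total} with $k=n_1$, the terms with $a\le\sqrt n$ sum to at most $n\ln2$. The remaining terms sum to at most $(n/\ln n)\ln n=n$. Finally, $26+9\ln2+9<42$.
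\end{proof}

Exact repetition can be dropped entirely if part of the population nearly agrees.

\begin{corollary}\label{cor:similar}
Suppose that at least $\pi n$ agents form a $D$-similar set, where $0<\pi\le1$, and that the other valuations are arbitrary. Then a payment of at most $1+(2+D)\lceil1/\pi\rceil$ per agent suffices. A total subsidy of $(26+8D+9\ln(1/\pi))\,n$ also suffices.
\end{corollary}

\begin{proof}
Use $\tau\le n$ and $k\ge\pi n$ in the two theorems.
\end{proof}

For example, let the valuations be drawn independently from a distribution that gives probability at least $2\pi$ to some family of valuations differing pairwise by at most $D/2$ on every bundle. By the Chernoff bound, Corollary~\ref{cor:similar} applies with probability at least $1-e^{-\pi n/4}$. The distribution and the set of goods may depend on $n$.

\section{Conclusions}\label{sec:conclude}

For monotone valuations, the logarithmic factor in the subsidy disappears once the population has at most $\sqrt n$ types, or contains a constant fraction of nearly identical agents. Two separate effects are responsible. Having few types keeps trading cycles short, so that few goods are left when free trades run out. Having many similar agents provides places where those goods can be put all at once. The first effect leaves about $\tau$ goods and the second places about $n/\tau$, which explains the threshold $\sqrt n$.

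The linear bound for $n$ unrelated monotone valuations remains open. Our argument pays for each halving of the number of unallocated goods between $\tau$ and $k$, and removing this cost appears to require a further idea. We also do not know whether three dollars can be reduced to one when $\tau\le\sqrt n$. Example~\ref{ex:two} shows that such a reduction would have to choose with more care which goods go to which bundles.

\newpage
\appendix
\begin{center}
\large{APPENDIX}
\end{center}

\section{Omitted Proof for the Total Subsidy}

\subsection{Proof of Lemma~\ref{lem:rainbow}}

\begin{proof}
A step of color $g$ leads from $x$ to a vertex of $N_g(x)$. For $I\subseteq\mathcal G$, let $\Reach_I(x)$ be the set of vertices that can be reached from $x$ by a walk of positive length whose steps have distinct colors from $I$. Suppose that the conclusion fails. Then $x\notin\Reach_I(x)$ for all $x$ and $I$.

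We prove the following claim by induction on $j\ge0$. For every $x\in V$ and every $\mathcal H\subseteq\mathcal G$ with $|\mathcal H|\ge2j$, a uniformly random $j$-element subset $I$ of $\mathcal H$ satisfies
\begin{equation}\label{eq:reach}
\mathbb E\,|\Reach_I(x)|\ge\frac{j(b+1)}2 .
\end{equation}
For $j=t$ and $\mathcal H=\mathcal G$, this contradicts $t(b+1)>2|V|$.

The case $j=0$ is immediate. For $j\ge1$, generate $I$ by choosing $g\in\mathcal H$ uniformly, then choosing a uniformly random $(j-1)$-element subset $I'$ of $\mathcal H\setminus\{g\}$, and setting $I=I'\cup\{g\}$. Condition on $g$ and put $Y:=N_g(x)$. For each $y\in Y$, the set $\Reach_I(x)$ contains both $Y$ and $\Reach_{I'}(y)$. Therefore
\begin{equation}\label{eq:split}
|\Reach_I(x)|\ge|\Reach_{I'}(y)|+|Y\setminus\Reach_{I'}(y)| .
\end{equation}
By induction, the first term on the right has expectation at least $(j-1)(b+1)/2$.

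To bound the second term, fix distinct $y,y'\in Y$. Since $|\mathcal H\setminus\{g\}|\ge2(j-1)$, we can draw two disjoint sets $I_1$ and $I_2$, each with the distribution of $I'$. The events $y'\in\Reach_{I_1}(y)$ and $y\in\Reach_{I_2}(y')$ cannot both occur, because the two walks would join into a closed walk with distinct colors. Hence
\[
\Pr\bigl(y'\notin\Reach_{I'}(y)\bigr)+\Pr\bigl(y\notin\Reach_{I'}(y')\bigr)\ge1 .
\]
Summing over the $\binom b2$ pairs, and using $y\notin\Reach_{I'}(y)$ for each of the $b$ vertices of $Y$, we obtain
\[
\frac1b\sum_{y\in Y}\mathbb E\,|Y\setminus\Reach_{I'}(y)|\ge\frac1b\left(\binom b2+b\right)=\frac{b+1}2 .
\]
Averaging \eqref{eq:split} over $y\in Y$, and then over $g$, proves \eqref{eq:reach}.
\end{proof}

\end{document}
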